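\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\norm}[1]{\|{#1}\|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[A short proof of the Lieb-Robinson bound with impurities]{A short proof of the Lieb-Robinson bound for spin chains with strong on-site impurities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the commutator bound of Gebert, Moon and Nachtergaele for nearest neighbor spin chains with sparse, non-degenerate on-site impurities. The proof is a scalar recursion along the chain, in which an impurity is crossed by means of one commutator identity. It recovers the bound with its original constants. It also shows that the polynomial factors in time and distance can be omitted, which those authors left open.
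\end{abstract}

\maketitle

\section{Introduction}

Lieb-Robinson bounds \cite{LR} limit the speed at which a local observable spreads in a quantum spin system, and they underlie results such as exponential clustering \cite{HK,NS}; see \cite{NSY} for an overview. The usual bounds hold uniformly in the single-site terms of the Hamiltonian \cite{NRSS}, so they cannot detect that a strong field obstructs propagation. Better estimates are known for particular models, such as the XY chain in a random or quasi-periodic field \cite{HSS,DLLY}.

For general nearest neighbor chains, Gebert, Moon and Nachtergaele \cite{GMN} proved that each strong, non-degenerate impurity between two observables makes their commutator smaller. If there are $N$ well-separated impurities of strength $\la$ between $A$ and $B$, and the supports are at distance $d$, their bound has the form
\begin{equation}\label{eq:intro}
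\norm{[A(t),B]}\leq \bigg(\frac{K\,\mu d\,(1+v|t|)}{\la}\bigg)^{N}\norm{A}\norm{B}\,e^{v|t|-\mu d}.
\end{equation}
Their proof integrates by parts in Duhamel's formula. The resulting nested commutators are controlled by an a priori Lieb-Robinson bound, local approximation by conditional expectations, and a double commutator estimate. These estimates are then carried through an induction on $N$.

In this paper we prove their theorem using only Duhamel's formula and the Jacobi identity. To each site $y$ we attach one number $m_y$, the best constant in a commutator bound valid for \emph{all} observables on the half-chain ending at $y$. We show that $m_y\leq e^{-\mu}m_{y+1}$ at every site and that $m_{x-1}\leq O(1/\la)\,m_{x+2}$ at an impurity $x$. The theorem follows by multiplying these inequalities. Nested commutators need no separate treatment, because each of them is just another observable on a slightly longer half-chain. The factor $\mu d\,(1+v|t|)$ in \eqref{eq:intro} never arises. The precise statements are Theorem \ref{thm:main} and Corollary \ref{cor:GMN}.

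Several ingredients come from earlier work. Taking a supremum over observables is standard \cite{LR,HK,NS}, and recursions over half-chains are used in \cite{BEGG}. The comparison with a dynamics that conserves the impurity is from \cite[Lemma 4.1]{GMN}; we reprove what we need. The operator $T$ in \eqref{eq:RT} is the first order Schrieffer-Wolff generator \cite{SW}. For related uses see \cite{BFNPY} on strong coupling limits and \cite{Sun} on a barrier in a quasi-periodic chain.

Apart from \cite{GMN}, the closest work is that of Baldwin \cite{Bal}, who proves sub-ballistic spreading in heavy-tailed random fields. Working in the interaction picture with projections onto operator strings, he derives an improved recursion across a three-site block with a strong field at its center. The idea of crossing such blocks one at a time is therefore already in \cite{Bal}. His result concerns the dynamical exponent, and he asks whether his approach can be merged with that of \cite{GMN}. Our contribution is the reduction to the numbers $m_y$ and the direct proof of the impurity step through the identity \eqref{eq:key}.

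\section{Preliminaries and Notation}

We work in the setting of \cite{GMN}. Each site of $\Z$ carries the Hilbert space $\mathbb{C}^D$ with $D\geq2$. Fix $L\in\N$. For $X\subset[-L,L]$, let $\A_X$ be the algebra of observables acting on the sites of $X$, regarded as a subalgebra of $\A_L=\A_{[-L,L]}$. We abbreviate $\A_{\leq y}=\A_{[-L,y]}$ and $\A_{\geq y}=\A_{[y,L]}$. The support $S_A$ of an observable $A$ is the smallest interval $X$ with $A\in\A_X$.

The interaction $\Phi$ consists of self-adjoint terms $\Phi_{y,y+1}\in\A_{\{y,y+1\}}$ with
\[
J=\norm{\Phi}=\sup_y\norm{\Phi_{y,y+1}}<\infty .
\]
We assume $J>0$, since otherwise nothing propagates. The impurities sit on a set $\F\subset\Z$, and $\sigma_\F$ denotes the least distance between two distinct points of $\F$. For $x\in\F$ we are given a coupling $\la_x\in\R\setminus\{0\}$ and a self-adjoint $V_x\in\A_{\{x\}}$ with simple spectrum:
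\[
V_x=\sum_{j=1}^D\gamma_j^{(x)}P_j^{(x)},\qquad \Gamma_x=\min_{j\neq k}|\gamma^{(x)}_j-\gamma^{(x)}_k|>0 .
\]
The eigenprojections $P_j^{(x)}$ thus have rank one at the site $x$. The Hamiltonian is
\begin{equation}\label{eq:H}
H=\sum_{y=-L}^{L-1}\Phi_{y,y+1}+\sum_{x\in\F\cap[-L,L]}\la_xV_x .
\end{equation}
For self-adjoint $K$ we write $\tau_t^K(A)=e^{itK}Ae^{-itK}$, and we set $\tau_t=\tau_t^H$.

The theorem of \cite{GMN} is stated in terms of two constants $C_0$ and $v$ that depend on a decay rate $\mu>0$. By \cite[Assumption 2.2]{GMN}, they satisfy $C_0\geq1$ and $v=8e^\mu K_\mu J$, where
\[
K_\mu=\sup_{x,y\in\Z}\sum_{z\in\Z}\frac{e^{-\mu(|x-z|+|y-z|-|x-y|)}(1+|x-y|)^2}{(1+|x-z|)^2(1+|z-y|)^2}.
\]
The term $x=y=z$ shows that $K_\mu\geq1$. All that we use about these constants is
\begin{equation}\label{eq:constants}
C_0\geq1\qquad\text{and}\qquad v\geq 8e^\mu J .
\end{equation}

\section{Main results}

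We prove the following sharper form of the bound in \cite{GMN}.

\begin{theorem}\label{thm:main}
Suppose $\sigma_\F\geq3$. Let $\mu>0$ and set
\[
w=2e^\mu J,\qquad \kappa=72\,e^{3\mu}\binom D2J .
\]
Let $-L\leq a<b\leq L$, $A\in\A_{\leq a}$ and $B\in\A_{\geq b}$. Then for every $Z\subset\F\cap[a+2,b-2]$ and all $t\in\R$,
\begin{equation}\label{eq:main}
\norm{[\tau_t(A),B]}\leq 2\norm A\norm B\,\big(e^{w|t|}-1\big)\,e^{-\mu(b-a)}\prod_{x\in Z}\frac{\kappa}{|\la_x|\Gamma_x}.
\end{equation}
\end{theorem}

For $Z=\emptyset$ this is the ordinary Lieb-Robinson bound. Comparing constants gives \cite[Theorem 3.1]{GMN}, which is the first assertion below. The second assertion answers the question posed after that theorem.

\begin{corollary}\label{cor:GMN}
Let $\mu>0$ and $\sigma_\F>\max\{1/\mu,2\}$. Let $A,B\in\A_L$ satisfy $\max S_A+3<\min S_B-3$, and put $Z=[\max S_A+3,\min S_B-3]\cap\F$ and $N=|Z|$. Then for all $t\in\R$,
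\begin{equation}\label{eq:GMN}
\norm{[\tau_t(A),B]}\leq\frac{C^N}{\prod_{x\in Z}|\la_x|\Gamma_x}\,\norm A\norm B\,G_N(t)\,F_N\big(d(S_A,S_B)\big),
\end{equation}
where
\[
G_N(t)=v|t|(1+v|t|)^{N-1}e^{v|t|},\qquad F_N(d)=(\mu d)^Ne^{-\mu d},\qquad
C=\frac{444\,C_0^2e^{5\mu}}{\mu(1-e^{-\mu})}\binom D2^2J .
\]
Moreover, \eqref{eq:GMN} remains true, with the same $C$, if $G_N(t)$ is replaced by $e^{v|t|}$ and $F_N(d)$ by $e^{-\mu d}$.
\end{corollary}

The same recursion shows that impurities lower the velocity, an effect that the bound in \cite{GMN} does not capture. This is a deterministic instance of the principle, made rigorous in \cite{Bal}, that a field of strength $g$ acts like a bond of strength $J^2/g$.

\begin{corollary}\label{cor:velocity}
Suppose $\sigma_\F\geq3$ and $|\la_x|\Gamma_x\geq g\geq32\binom D2J$ for all $x\in\F$. Let $a,b,A,B$ be as in Theorem \ref{thm:main}, and put $N=|\F\cap[a+2,b-2]|$. Then for all $t\in\R$,
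\[
\norm{[\tau_t(A),B]}\leq 2^{1-N}\norm A\norm B\exp\bigg(512\binom D2\frac{J^2}{g}\,|t|\bigg).
\]
\end{corollary}

If $\F=\sigma\Z$ with $\sigma\geq3$, then $N\geq(b-a)/\sigma-2$. For fixed $D$ the velocity is therefore $O(\sigma J^2/g)$.

\section{Proofs}

Replacing $H$ by $-H$ reverses time and does not change $J$, $|\la_x|$ or $\Gamma_x$, so we consider only $t\geq0$. Fix $B\in\A_{\geq b}$ and a rate $w>0$, which is arbitrary until Section \ref{ss:multiple}. For $-L\leq y\leq b$, let $m_y$ be the smallest constant such that
\begin{equation}\label{eq:m}
\norm{[\tau_t(X),B]}\leq m_y\norm X\,e^{wt}\qquad\text{for all }X\in\A_{\leq y}\text{ and }t\geq0 .
\end{equation}
Clearly $m_y$ is nondecreasing in $y$, and $m_b\leq2\norm B$.

\subsection{Auxiliary results}

We apply Duhamel's formula to approximate solutions of the Heisenberg equation that stay to the left of $B$.

\begin{lemma}\label{lem:duhamel}
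Let $(Y_s)_{s\geq0}$ be a continuously differentiable path in $\A_{\leq b-1}$, and set
\[
E_s=i[H,Y_s]-\dot Y_s .
\]
Suppose there are $z\leq b$ and $\delta\geq0$ with $E_s\in\A_{\leq z}$ and $\norm{E_s}\leq\delta$ for all $s\geq 0$. Then
\[
\norm{[\tau_t(Y_0),B]}\leq\frac{\delta}{w}\,m_z\,(e^{wt}-1).
\]
\end{lemma}

\begin{proof}
Since $\frac{d}{ds}\tau_{t-s}(Y_s)=-\tau_{t-s}(E_s)$, we have
\[
\tau_t(Y_0)=Y_t+\int_0^t ds\ \tau_{t-s}(E_s).
\]
Now $[Y_t,B]=0$, while \eqref{eq:m} gives $\norm{[\tau_{t-s}(E_s),B]}\leq\delta m_ze^{w(t-s)}$. Integrating over $s$ proves the claim.
\end{proof}

The first application takes us across a single bond.

\begin{lemma}\label{lem:bond}
For $-L\leq y<b$ and $X\in\A_{\leq y}$,
\begin{equation}\label{eq:bond}
\norm{[\tau_t(X),B]}\leq\frac{2J}{w}\,m_{y+1}\norm X\,(e^{wt}-1).
\end{equation}
In particular, $m_y\leq(2J/w)\,m_{y+1}$.
\end{lemma}

\begin{proof}
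No term of $H-\Phi_{y,y+1}$ couples $[-L,y]$ to $[y+1,L]$, so $Y_s=\tau_s^{H-\Phi_{y,y+1}}(X)$ stays in $\A_{\leq y}$. Then $E_s=i[\Phi_{y,y+1},Y_s]$ lies in $\A_{\leq y+1}$ and has norm at most $2J\norm X$. Apply Lemma \ref{lem:duhamel}.
\end{proof}

\subsection{Case of a single impurity}

The second application takes us across an impurity.

\begin{proposition}\label{prop:impurity}
Let $x\in\F\cap[-L+2,b-2]$ and suppose $x\pm1\notin\F$. Then
\begin{equation}\label{eq:impurity}
m_{x-1}\leq\ep_x\Big(2+\frac{32J}{w}\Big)\,m_{x+2},\qquad\text{where}\quad\ep_x=\binom D2\frac{4J}{|\la_x|\Gamma_x}.
\end{equation}
\end{proposition}

\begin{proof}
We drop the superscript $(x)$. With $W=\Phi_{x-1,x}+\Phi_{x,x+1}$, define two elements of $\A_{[x-1,x+1]}$ by
\begin{equation}\label{eq:RT}
R=\sum_{j\neq k}P_jWP_k,\qquad T=\sum_{j\neq k}\frac{P_jWP_k}{\la_x(\gamma_j-\gamma_k)} .
\end{equation}
Since $\norm W\leq2J$ and $R=W-\sum_jP_jWP_j$, we have $\norm R\leq4J$. The triangle inequality gives $\norm T\leq\ep_x$. By construction $[\la_xV_x,T]=R$. As there are no impurities at $x\pm1$, only four other terms of $H$ meet $[x-1,x+1]$. Hence
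\begin{equation}\label{eq:Q}
[H,T]=R+Q,\qquad Q=\sum_{y=x-2}^{x+1}[\Phi_{y,y+1},T]\in\A_{\leq x+2},\qquad\norm Q\leq8J\ep_x .
\end{equation}

Let $X\in\A_{\leq x-1}$ with $\norm X=1$, and put $X_s=\tau_s^{H-R}(X)$. We first check that $X_s$ does not pass the site $x$. The operator $H-W$ commutes with every $P_j$, so $H-R=\sum_jP_jHP_j$. Because $P_j$ has rank one at $x$ and no term of $H$ acts on both sides of $x$, we can write $P_jHP_j=(H_j^\ell+H_j^r)P_j$ with self-adjoint $H_j^\ell\in\A_{\leq x-1}$ and $H_j^r\in\A_{\geq x+1}$. Therefore
\[
X_s=\sum_j\tau_s^{H_j^\ell}(X)\,P_j\in\A_{\leq x}.
\]

Now consider the corrected path
\[
Y_s=X_s-[T,X_s]\in\A_{\leq x+1}\subset\A_{\leq b-1}.
\]
The Jacobi identity and the equation $\dot X_s=i[H-R,X_s]$ give, respectively,
\begin{align*}
[H,Y_s]&=[H,X_s]-[T,[H,X_s]]-[[H,T],X_s],\\
-i\dot Y_s&=[H,X_s]-[T,[H,X_s]]-[R,X_s]+[T,[R,X_s]].
\end{align*}
Subtract the second line from the first and insert \eqref{eq:Q}. The term $[R,X_s]$ cancels, leaving
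\begin{equation}\label{eq:key}
E_s=i[H,Y_s]-\dot Y_s=-i[Q,X_s]-i[T,[R,X_s]].
\end{equation}
Each of the two terms on the right lies in $\A_{\leq x+2}$ and has norm at most $16J\ep_x$. Lemma \ref{lem:duhamel} thus yields
\[
\norm{[\tau_t(Y_0),B]}\leq\frac{32J\ep_x}{w}\,m_{x+2}\,e^{wt}.
\]
Finally, $X-Y_0=[T,X]$ lies in $\A_{\leq x+2}$ and has norm at most $2\ep_x$, so by \eqref{eq:m},
\[
\norm{[\tau_t(X-Y_0),B]}\leq2\ep_x\,m_{x+2}\,e^{wt}.
\]
Adding the last two estimates proves \eqref{eq:impurity}.
\end{proof}

\subsection{Multiple impurities}\label{ss:multiple}

It remains to choose $w$ and multiply.

\begin{proof}[Proof of Theorem \ref{thm:main}]
With $w=2e^\mu J$ we have $2+32J/w\leq18$. Lemma \ref{lem:bond} and Proposition \ref{prop:impurity} then give
\[
m_y\leq e^{-\mu}m_{y+1}\quad(y<b),\qquad
m_{x-1}\leq\frac{\kappa}{|\la_x|\Gamma_x}\,e^{-3\mu}\,m_{x+2}\quad(x\in Z).
\]
The intervals $[x-1,x+2]$ with $x\in Z$ lie in $[a+1,b]$, and they share no bond because $\sigma_\F\geq3$. Going from $a+1$ to $b$, use the second inequality on each of these intervals and the first on every remaining bond. Since $m_b\leq2\norm B$, this gives
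\[
m_{a+1}\leq2\norm B\,e^{-\mu(b-a-1)}\prod_{x\in Z}\frac{\kappa}{|\la_x|\Gamma_x}.
\]
Inserting this into \eqref{eq:bond} with $y=a$ and $X=A$ proves \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:GMN}]
Since $\sigma_\F>2$, Theorem \ref{thm:main} applies with $a=\max S_A$, $b=\min S_B$ and the given $Z$. Put $d=b-a\geq1$ and $u=v|t|$. By \eqref{eq:constants} we have $\kappa/C\leq\mu e^{-2\mu}\leq\min\{1,\mu d\}$, so
\[
\kappa^Ne^{-\mu d}\leq C^N\min\{e^{-\mu d},F_N(d)\}.
\]
Again by \eqref{eq:constants}, $w|t|\leq u/4$. Using $1+u\leq2e^{3u/4}$, we get for every $N\geq0$
\[
2\big(e^{w|t|}-1\big)\leq\frac u2\,e^{u/4}\leq\frac{u}{1+u}\,e^u\leq\min\{e^{v|t|},G_N(t)\}.
\]
Both assertions now follow from \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:velocity}]
Take $w=512\binom D2J^2/g$. Then $2\ep_x\leq1/4$ and $32J\ep_x/w\leq1/4$, so Proposition \ref{prop:impurity} gives $m_{x-1}\leq\frac12m_{x+2}$ for every $x\in\F\cap[a+2,b-2]$. On the remaining bonds use $m_y\leq m_{y+1}$. Hence $m_a\leq2^{-N}m_b\leq2^{1-N}\norm B$, and \eqref{eq:m} gives the claim.
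\end{proof}

\subsection{Thermodynamic limit}

None of the constants depends on $L$. For local $A$ and $B$, the three bounds therefore pass to the infinite volume dynamics, which is the norm limit of $\tau_t(A)$ as $L\to\infty$ (see \cite[Section 3]{NSY}).

\end{document}
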